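\documentclass[nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bx}[1]{\boxed{\mbox{\begin{minipage}{0.82\textwidth}#1\end{minipage}}}}

\begin{document}

\title{Real and complex singularities in the single lepton energy spectrum for measuring\\ mass and spin of Dark Matter particles with unknown production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider models with a stable Dark Matter particle $D$ and a charged partner $D^\pm$ of spin $0$ or $1/2$, which decays to $D\ell\nu$ through an on shell or off shell $W$.

We prove that the shape of the energy spectrum of the single lepton determines both masses and the spin uniquely. One does not need the beam energy, the spectra of initial state radiation and beamstrahlung, the production mechanism, the value of the polarization, the cross section or the jets. The information is contained in two real singular points of the spectrum and in the complex singular points generated by the $W$ pole. If the beam energy is known, the two real points give the masses in closed form for any spins. The lower one replaces the peak proposed earlier for off shell $W$, which is not a singular point. For unpolarized $D^\pm$ we construct an estimator of the masses, spin and chiral couplings whose error falls as $N^{-1/2}$ for every production spectrum.

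The results are analytic and refer to the tree level decay observed in an ideal detector.
\end{abstract}
\maketitle

\section{Introduction}

We study the following class of models. It includes the Inert Doublet Model and the chargino--neutralino system with real mixing, when no second neutral state lies below the charged one.
\begin{enumerate}
\item There is a stable neutral particle $D$ of mass $m>0$ and a narrow charged particle $D^\pm$ of mass $M>m$. Both have spin $s=0$ or $1/2$. The leptons come from the decay $D^-\to DW^{*-}\to D\ell^-\bar\nu$, and their mass is neglected.
\item The decay goes through the gauge vertex. For $s=1/2$ this is $\gamma^\mu(c_LP_L+c_RP_R)$ with unknown real $c_L$, $c_R$. The $W$ propagator has its pole at $w=M_W^2-iM_W\Gamma_W$, so on shell and off shell decays are treated together. We assume $M^2>|w|$, i.e.\ $M$ above about $80.4$~GeV.
\item The production of $D^\pm$ is {\it arbitrary and unknown}. We require only that their energy has a finite upper bound, larger than $M$, and that near this bound the probability of each helicity exceeds some $\pi_0>0$. For scalars the last condition is empty.
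\end{enumerate}
The only observable used is the normalized distribution $f(\vep)$ of the lepton energy $\vep$ in the Lab system.

{\bf Masses}. Ginzburg \cite{G12,G14} proposed to find $M$ and $m$ in $e^+e^-\to D^+D^-$ from the upper edge of $f$ and a kink (on shell $W$) or a peak (off shell $W$). Belyaev et al.\ \cite{Bel} developed this idea into a template fit with detector simulation. All these works use the fact that, without radiation, $D^\pm$ has the beam energy $E$. Radiation is listed as a limitation in \cite{G12}, left for deconvolution with known spectra in \cite{G14}, and simulated for given machine parameters in \cite{Bel}. At a hadron collider, Ref.~\cite{G12} expects a single lepton to give at most one mass combination.

Some methods do not use the production spectrum. The energy peak \cite{Ste,AFK} gives one mass combination in a two-body decay of an unpolarized particle, and polarized vector parents are studied in \cite{BR}. The extension to three-body decays \cite{AFKW} needs two visible products. The work closest to ours is that of Kawabata, Shimizu, Sumino and Yokoya \cite{K1,K2}. For an unpolarized parent they found weights whose mean values vanish at the true parameters for every velocity distribution, and applied them to one unknown mass. They noted that false zeros can occur, and left the case of several parameters unexplored.

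Our main result, proved in sect.~\ref{secmain}, is
\be
\bx{Two models with properties 1--3 that give the same spectrum $f(\vep)$ have the same $M$, the same $m$ and the same spin $s$.}\label{A}
\ee
Its first step (sect.~\ref{seclab}) is to find two real singular points of $f$ that cannot be shifted or removed by radiation, for any spins. This also corrects the off shell rule of \cite{G12,G14}.

{\bf Spin}. In \cite{G12,G14} the spin is found from the total cross section, and in \cite{Bel} from the angular distribution of dijets. Both depend on the production mechanism. In \eqref{A} the spin is given by the strength of the complex singularities of $f$, which is a property of the decay.

{\bf Precision}. Statement \eqref{A} refers to an exactly known spectrum. For unpolarized $D^\pm$ we also prove a bound for a sample of $N$ leptons (sect.~\ref{secunp}). A family of weights of the type \cite{K1,K2} has no false common zero, and gives the spin, both masses and $c_R/c_L$, with errors $O(N^{-1/2})$. For scalars this holds at any collider. In sect.~\ref{secnarrow} we find what survives in the limit $\Gamma_W\to0$.

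\section{Decay $D^-\to D\ell^-\bar\nu$ in the rest frame}\label{secrest}

Let $x$ be the lepton energy in the rest frame of $D^-$ and $M^*$ the effective mass of $\ell\bar\nu$. We put $r=m/M$, $z=2x/M$, $z_0=1-r^2$, $t=M^{*2}/M^2$ and $\omega=w/M^2$. The allowed region is
\be
0\le x\le X=\frac{M^2-m^2}{2M},\qquad 0\le t\le T(z)=\frac{z(z_0-z)}{1-z}.
\ee
At $t=T$ the lepton and the antineutrino fly back to back.

Let $j$ be the projection of the spin of $D^-$ on the lepton direction. Different $j$ do not interfere after integration over the antineutrino azimuth. The normalized spectrum is
\be
g(x)=\sum_jg_j(x),\qquad g_j(x)={\cal N}\int_0^{T(z)}\frac{P_j(t,z)\,dt}{|t-\omega|^2},\label{gj}
\ee
where $P_j\ge0$ is the squared amplitude without the propagator. It is a polynomial in $x$, in the antineutrino energy $x'=M(z_0-z+t)/2$, and in the antineutrino momentum along the lepton, $x'-Mt/z$. Hence $P_j$ is a polynomial in $z$, $t$ and $t/z$. This holds for any spins and any vertex polynomial in the momenta.

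Denote the momenta of $D^-$, $D$, $\ell$, $\bar\nu$ by $k$, $k'$, $l$, $l'$. The spin-summed squared amplitudes are proportional to
$$
2(kl)(kl')-M^2(ll')\quad(s=0),\qquad c_L^2(kl')(k'l)+c_R^2(kl)(k'l')-c_Lc_RMm(ll')\quad(s=1/2).
$$
With $c_L=\cos\phi$, $c_R=\sin\phi$, the sum $P=\sum_jP_j$ becomes
\be
P=\begin{cases}(1-z)(T-t),&s=0,\\
z(z_0-z)+a\,t(2z-z_0-t)-b\,t,&s=1/2,\end{cases}\qquad a=\cos^2\phi,\quad b=r\sin2\phi.\label{P}
\ee

a) {\it The real axis.} Substitute $t=vT$, $0\le v\le1$, in \eqref{gj}. Since $z_0<1$ and $\omega$ is not real, the integrand is analytic in $z$ near $[0,z_0]$. Thus each $g_j$ coincides on $[0,X]$ with a function $\tilde g_j$ analytic in a neighbourhood of this segment.

For \eqref{P} we have $g=O(x^2)$ at $x\to0$. Near the other end $P=(z_0-z)[L(v)+O(z_0-z)]$, where $L\ge0$ is linear and $L(0)=z_0$. Therefore $g\simeq B(X-x)^2$ with $B>0$. The Mellin transform $G(p)=\int_0^Xg(x)x^{p-1}dx$ is meromorphic. Its only poles are at $p=-n$, with residues equal to the Taylor coefficients $g_n$ of $g$ at $x=0$. Integration by parts in $\ln x$ gives, for $|p|\to\infty$ and ${\rm Re}\,p\ge0$,
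\be
G(p)=2BX^{p+2}p^{-3}\,[1+O(1/p)].\label{Gas}
\ee
The bracket has a complete asymptotic expansion in $1/p$ with real coefficients.

b) {\it The complex plane.} Partial fractions in \eqref{gj} give
\be
\frac{g_j}{\cal N}=\frac{P_j(\omega,z)\ln(1-T/\omega)-P_j(\bar\omega,z)\ln(1-T/\bar\omega)}{\omega-\bar\omega}+\ldots,\qquad
1-\frac T\omega=\frac{(1-z/\xi_1)(1-z/\xi_2)}{1-z}.\label{logs}
\ee
The omitted terms are rational, with poles only at $z=0,1$. The points $\xi_{1,2}$ solve $T(\xi)=\omega$, that is
\be
\xi^2-(z_0+\omega)\xi+\omega=0.\label{xi}
\ee
They are not real. They are distinct, since the discriminant is $[\omega-(1+r)^2][\omega-(1-r)^2]$. They also differ from $\bar\xi_{1,2}$, where $T=\bar\omega$.

Among the four points $x_*=M\xi_{1,2}/2,\ M\bar\xi_{1,2}/2$, let $S$ be the set of those nearest to the origin, and let $R$ be their modulus. From $\xi_1\xi_2=\omega$ we get
\be
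R^2\le|w|/4<M^2/4.\label{R}
\ee
So $S$ is nearer to the origin than the point $z=1$.

c) {\it The Taylor coefficients.} For a finite sum $H(z)=\sum_lh_lz^l$ and large $n$, the coefficient of $z^n$ in $H(z)\ln(1-z/\xi)$ is
\be
-\xi^{-n}\sum_l\frac{h_l\xi^l}{n-l}=-\xi^{-n}\left[\frac{H(\xi)}n+\frac{\xi H'(\xi)}{n^2}+\ldots\right].\label{coef}
\ee
For $s=0$ we have $P(\omega,z)=-(z-\xi_1)(z-\xi_2)$. The first term in \eqref{coef} vanishes and the second does not.

For $s=1/2$ consider the boundary $t=T$. There the $\ell^-\bar\nu$ pair carries angular momentum $-1$ along the lepton, so only $j=-1/2$ can decay. From \eqref{P},
\be
P_{1/2}(T,z)=0,\qquad P_{-1/2}(T,z)=\frac{T\,[c_R(1-z)-c_Lr]^2}{1-z}.\label{bound}
\ee
These are identities between rational functions, so they hold at $z=\xi$, where $T=\omega$. Since $\xi$ is not real, $P_{-1/2}(\omega,\xi)\ne0$.

Thus for both spins the Taylor coefficients of $g_j$ are
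\be
g_{j,n}=n^{2s-2}\Big[\delta_{j,-s}\sum_{x_*\in S}C(x_*)\,x_*^{-n}+O(R^{-n}/n)\Big],\qquad C(x_*)\ne0.\label{gn}
\ee

To separate the oscillating terms in such sums we use the following fact.

{\bf (L)} {\it Let $\alpha_1,\ldots,\alpha_q$ be distinct numbers of modulus 1. If $y_l(n+1)-y_l(n)\to0$ and $\sum_ly_l(n)\alpha_l^n\to0$, then every $y_l(n)\to0$.}

Indeed, write the sum at $n,n+1,\ldots,n+q-1$. Up to $o(1)$ these $q$ numbers are obtained from the vector $y_l(n)\alpha_l^n$ by a fixed Vandermonde matrix, which is invertible.

\section{Single lepton energy distribution in the Lab system}\label{seclab}

Let $\mu(d\eta)$ be the distribution of the rapidity of $D^-$ along its own direction of motion, and $\eta_0>0$ the upper end of its support. Let $\pi_\lambda(\eta)$ be the helicity probabilities. If the lepton is emitted at the angle $\vartheta$ to the boost in the rest frame, then
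$$
\vep=xe^u,\qquad e^u=\cosh\eta+\cos\vartheta\,\sinh\eta,\qquad |u|\le\eta_0.
$$
For given $j$ the angle has the distribution
$$
\tfrac12W_j\,d\cos\vartheta,\qquad W_j=(2s+1)\sum_\lambda\pi_\lambda(\eta)\,|d^s_{\lambda j}(\vartheta)|^2.
$$
Off-diagonal elements of the density matrix drop out in the integration over the lepton azimuth. Denote by $\nu_j$ the resulting distribution of $u$, and by $\nu$ the one obtained with $W_j=1$. Then
\be
f(\vep)=\sum_j\int\nu_j(du)\,e^{-u}g_j(\vep e^{-u}).\label{f}
\ee
Since $\sum_\lambda|d^s_{\lambda j}|^2=1$, property 3 gives
\be
(2s+1)\pi_0\,\nu\le\nu_j\le(2s+1)\,\nu\qquad\mbox{for $|u|$ near $\eta_0$}.\label{comp}
\ee

Put $K_j(p)=\int\nu_j(du)\,e^{(p-1)u}$, and let $G_j$ be the Mellin transform of $g_j$. The moments of $f$ and its Taylor coefficients at $\vep=0$ are
\be
\Phi(p)\equiv\int f(\vep)\vep^{p-1}d\vep=\sum_jG_j(p)K_j(p),\qquad f_n=\sum_jg_{j,n}K_j(-n).\label{Phi}
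\ee
For $\nu$ the kernel is
\be
K(p)=\int\mu(d\eta)\,\frac{\sinh p\eta}{p\,\sinh\eta}=K(-p).\label{K}
\ee
This evenness is the symmetry behind \cite{Ste,AFK,K1}.

{\bf Two real singular points}. The spectrum ends at $\vep^+=Xe^{\eta_0}$. We now show that its first singular point on the positive axis is $\vep^-=Xe^{-\eta_0}$.

Define $\tilde f$ by \eqref{f} with $g_j$ replaced by $\tilde g_j$. It is analytic in a neighbourhood of $[0,\vep^-]$, and $f=\tilde f$ on this segment. Slightly above $\vep^-$,
\be
\tilde f(\vep)-f(\vep)=\sum_j\int_{u<\ln(\vep/X)}\nu_j(du)\,e^{-u}\tilde g_j(\vep e^{-u}).\label{diff}
\ee
Let $q$ be the lowest order of the zeros of the $\tilde g_j$ at $X$. Then $\tilde g_j=B_j(X-x)^q+O(|X-x|^{q+1})$ with $B_j\ge0$ and $\sum_jB_j>0$. The integration region in \eqref{diff} is a small interval adjacent to $-\eta_0$, and it has positive measure $\nu$. By \eqref{comp} the leading terms dominate there, and they all have the sign $(-1)^q$. Hence $f\ne\tilde f$ immediately above $\vep^-$, so $f$ is not analytic at $\vep^-$.

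This argument did not use \eqref{P}, and so holds for any spins of $D^\pm$ and $D$ and any local vertex. It gives
\be
X=\sqrt{\vep^+\vep^-},\qquad e^{2\eta_0}=\vep^+/\vep^-.\label{Xeta}
\ee

In $e^+e^-\to D^+D^-$ with any radiation, the system recoiling against $D^-$ has mass at least $M$. The energy of $D^-$ therefore does not exceed $E$, and it approaches $E$ when the radiation is soft. So $\cosh\eta_0=E/M$, and
\be
\boxed{\;M=\frac{2E\sqrt{\vep^+\vep^-}}{\vep^++\vep^-},\qquad m^2=M^2\left(1-\frac{\vep^++\vep^-}{E}\right).\;}\label{B}
\ee
These formulas are familiar for the two edges in the two-body decay of a slepton \cite{Tsu}. Here $\vep^-$ is an interior point of the spectrum.

{\bf The peak for off shell $W$}. Without radiation $\eta=\eta_0$, and for $\vep^-<\vep<\vep^+$ Eq.~\eqref{f} reads
$$
f(\vep)=\frac1{2\sinh\eta}\int_{\vep e^{-\eta}}^X\frac{dx}x\sum_jg_j(x)W_j,\qquad \cos\vartheta=\frac{\vep/x-\cosh\eta}{\sinh\eta}.
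$$
The $W_j$ are polynomials in $\cos\vartheta$, so $f$ is analytic on the whole interval. For unpolarized $D^\pm$ it is strictly decreasing there, since $f'=-g(\vep e^{-\eta})/(2\vep\sinh\eta)$.

References~\cite{G12,G14} place a peak at $\vep_p=(M-m)e^\eta/2$. We see that this point is regular, unless it happens to coincide with $\vep^-$. For example, at $E=250$, $M=120$, $m=50$~GeV one has $\vep_p=136.9$~GeV, while the unpolarized spectrum falls monotonically from $\vep^-=12.7$~GeV to $\vep^+=193.9$~GeV.

\section{Masses and spin for unknown production}\label{secmain}

Now we prove \eqref{A}. The spectrum gives $X$ by \eqref{Xeta}. Hence it also gives the sequence
\be
I_n=X^nf_n/\Phi(n).
\ee
For unpolarized $D^\pm$ the kernel cancels exactly in this ratio, by \eqref{Phi} and \eqref{K}. We show that in general it cancels well enough.

At large $n$ the integrals $K_j(\pm n)$ are dominated by $|u|$ near $\eta_0$, the rest being exponentially smaller. By \eqref{comp} and \eqref{K}, each ratio $K_j(\pm n)/K(n)$ stays between two positive constants. By \eqref{Gas} the same is true of $\Phi(n)/[X^nn^{-3}K(n)]$. Inserting \eqref{gn} in \eqref{Phi}, we obtain
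\be
I_n=n^{2s+1}\Big[\rho_n\sum_{x_*\in S}C(x_*)\,x_*^{-n}+O(R^{-n}/n)\Big],\qquad
\rho_n=\frac{X^nK_{-s}(-n)}{n^3\,\Phi(n)},\label{In}
\ee
where $\rho_n$ also stays between two positive constants.

The ratio of consecutive moments of a positive variable tends to the upper end of its support. Therefore $K_{-s}(-n-1)/K_{-s}(-n)\to e^{\eta_0}$ and $\Phi(n+1)/\Phi(n)\to Xe^{\eta_0}$. It follows that $\rho_{n+1}-\rho_n\to0$. In the leading term of \eqref{In}, the production enters only through this slowly varying positive factor.

Take two models with the same $f$, and hence the same $I_n$.

a) {\it Spin.} Suppose that their pairs $(R,s)$ differ. Then one of the two scales $n^{2s+1}R^{-n}$ is much larger than the other. Dividing by it, we find $\rho_n\sum_{x_*} C(x_*)(R/x_*)^n\to0$ for the corresponding model, which contradicts (L). So $R$ and $s$ coincide.

b) {\it Singular points.} Subtract the two expressions \eqref{In} and apply (L) to the union of the two sets $S$. A point belonging to only one set would have a coefficient $\pm\rho_nC$ that does not tend to zero. So the sets coincide.

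c) {\it Masses.} In terms of $x_*$, Eq.~\eqref{xi} is $4x_*(X-x_*)=w(1-2x_*/M)$. Thus
\be
\frac1M=\frac1{2x_*}-\frac{2(X-x_*)}{w},\qquad m^2=M^2-2MX.\label{mass}
\ee
Each point of $S$ obeys this equation with $w$ or with $\bar w$. It remains to exclude that one model uses $w$ and the other $\bar w$ for the same point.

In that case both right-hand sides for $1/M$ would be real. Their difference is $(X-x_*)$ times a nonzero imaginary number, so $x_*=X+i\delta$ with real $\delta\ne0$. The imaginary part of \eqref{mass} then gives
$$
|x_*|^2=\frac1{4\,{\rm Re}(1/w)}=\frac{|w|^2}{4\,{\rm Re}\,w}>\frac{|w|}4,
$$
contrary to \eqref{R}. Hence $M$ and $m$ coincide, and \eqref{A} is proved.

{\bf Leptons from $\tau$ decay}. In the limit of zero $\tau$ mass, the $\tau$ from $W$ has a fixed helicity, and the secondary lepton takes a fraction of its energy with a known distribution. These leptons multiply $\Phi(p)$, for ${\rm Re}\,p>0$, by a known analytic factor that is positive at real $p$. Dividing by it recovers $f$. So \eqref{A} holds with this cascade included.

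\section{Case of unpolarized $D^\pm$}\label{secunp}

Now let $\pi_\lambda(\eta)=1/(2s+1)$ for all $\eta$. Then $\Phi=KG$. In this section the energy of $D^\pm$ need not be bounded.

This case includes all scalars. It also includes fermions with a vector-like coupling to $Z$, produced by $e^+e^-$ annihilation into $\gamma$ and $Z$, if the collinear energy losses are symmetric between the beams. To see this, add two configurations with interchanged losses. After a rotation they differ by the interchange of the $e^+$ and $e^-$ momenta, so the antisymmetric part of the electron tensor cancels. The symmetric part and the vector vertex are invariant under reflection in a plane containing the beams. This reflection reverses the helicity and preserves the Lab energy.

Let $\theta$ denote the spin together with $(X,M)$ for $s=0$, or with $(X,M,\phi\bmod\pi)$ for $s=1/2$. It ranges over a compact set $\Theta$ of models with properties 1 and 2, having the true value $\theta_0$ in its interior. Distances are Euclidean at fixed spin, and equal to 1 between different spins. Let $g_\theta$ be the spectrum \eqref{gj} with ${\cal N}=1$. For $\sigma>0$ introduce
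\be
\psi_\sigma(\vep;\theta)=\frac{g_\theta(\vep e^\sigma)-g_\theta(\vep e^{-\sigma})}{\vep},\qquad
\Psi(\sigma;\theta)=\int f\,\psi_\sigma\,d\vep,\qquad \|\Psi\|=\sup_{\sigma>0}e^{-\sigma}|\Psi|.\label{psi}
\ee
These weights belong to the family of \cite{K1,K2}. Let $\Psi_N$ be the mean of $\psi_\sigma$ over $N$ independent direct leptons, and let $\hat\theta$ minimize $\|\Psi_N\|$ on $\Theta$. We prove that
\be
\bx{For every true model and every distribution $\mu$ there is $A>0$ such that, for all $N$ and $\delta>0$, the probability of $|\hat\theta-\theta_0|>\delta$ is at most $2\exp(-AN\delta^2)$.}\label{C}
\ee

a) {\it The only zero of $\Psi$ is $\theta_0$.} Continue $\Psi$ as an odd function of $\sigma$. Its Fourier transform is $K(p)[G(-p)G_\theta(p)-G(p)G_\theta(-p)]$ at imaginary $p$. Since $K$ is continuous and $K(0)>0$, by analyticity $\Psi\equiv0$ is equivalent to
\be
G(p)\,G_\theta(-p)=G(-p)\,G_\theta(p).\label{phase}
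\ee
So the problem is to recover a function from the phase of its transform. For finite sequences this problem, and its use in removing a symmetric blur, is treated in \cite{HLO}.

At large imaginary $p$, Eqs.~\eqref{Gas} and \eqref{phase} give $(X/X_\theta)^{2p}\to1$, so $X_\theta=X$. The residues at $p=-n$ give
\be
g_{\theta,n}=Q_n\,g_n,\qquad Q_n=G_\theta(n)/G(n).\label{res}
\ee
Thus the two models have the same sequence $I_n=X^ng_n/G(n)$. By sect.~\ref{secmain} they have the same masses and spin.

It remains to find $\phi$ for $s=1/2$. By \eqref{P},
$$
P(\omega,z)=h_0+h_1z-z^2,\qquad h_1=z_0+2a\omega,\qquad h_0=-\omega(az_0+b+a\omega).
$$
By \eqref{coef}, a root $\xi$ of \eqref{xi} contributes to $g_n$ a constant multiple of $x_*^{-n}F(n)$, where
$$
F(n)=\frac{h_0}n+\frac{h_1\xi}{n-1}-\frac{\xi^2}{n-2}.
$$
Conjugate points give conjugate terms, and the points outside $S$ give exponentially smaller terms.

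The sequence $Q_n$ has a real asymptotic expansion in $1/n$. Insert these contributions in \eqref{res}. If the coefficient of some $x_*^{-n}$, $x_*\in S$, had a nonzero expansion, multiplication by a suitable power of $n$ would lead to a contradiction with (L). Therefore the rational function $F_\theta/F$ has a real expansion, and ${\rm Im}[F_\theta\bar F]=0$ for all real $n$.

The double pole at $n=1$ in this identity gives $z_0(a_\theta-a)\,{\rm Im}\,\omega=0$. So $a_\theta=a$, and $F_\theta-F=-\omega(b_\theta-b)/n$. If $b_\theta\ne b$, then $F/\omega$ is real for real $n$, so that $h_0/\omega$, $h_1\xi/\omega$ and $\xi^2/\omega$ are real. The first condition gives $a=0$ and $h_1=z_0$. The other two then make $\xi$ real, which is false. Hence $b_\theta=b$, and $\theta=\theta_0$. Note that this step allows arbitrary real $a_\theta$, $b_\theta$.

b) {\it The zero is simple.} Suppose that the derivative of $\Psi$ at $\theta_0$ vanishes along a direction $(\delta X,\delta M,\delta\phi)$. As above, $\delta G/G$ is then even in $p$. By \eqref{Gas}, $\delta G/G=p\,\delta X/X+O(1)$, so $\delta X=0$.

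The residues give $\delta g_n=g_n\,\delta G(n)/G(n)$, where the last ratio is bounded. In $\delta g_n$, the variation of $x_*^{-n}$ multiplies each leading term of \eqref{gn} by $-n\,\delta x_*/x_*$. All other contributions are smaller by a factor $O(1/n)$. By (L), $\delta x_*=0$, and \eqref{mass} gives $\delta M=0$.

Only $a$ and $b$ can still vary. The function $g_{\theta_0}+\delta g$ then has the form \eqref{gj}, \eqref{P} and obeys \eqref{phase}. The last step of a) gives $\delta a=\delta b=0$, and so $\delta\phi=0$.

c) {\it The error.} From \eqref{f} and \eqref{K}, $f\le K(0)\max g\le\max g$. Hence
$$
\|\Psi(\theta)-\Psi(\theta')\|\le2\max g\int|g_\theta-g_{\theta'}|\,\frac{dx}x.
$$
Since $g_\theta$ vanishes quadratically at both ends, $\Psi$ is continuously differentiable in $\theta$ in this norm. By a), b) and compactness, $\|\Psi(\theta)\|\ge\kappa|\theta-\theta_0|$ on $\Theta$ with some $\kappa>0$.

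Let $V$ be the maximum over $\Theta$ of the total variation of $g_\theta(x)/x$. The total variation of $\psi_\sigma$ is at most $2Ve^\sigma$. Let $d_N$ be the largest difference between the empirical and the true cumulative distributions of $\vep$. Integration by parts gives $\|\Psi_N-\Psi\|\le2Vd_N$ for all $\theta$. Therefore
$$
\kappa|\hat\theta-\theta_0|\le\|\Psi_N(\hat\theta)\|+2Vd_N\le\|\Psi_N(\theta_0)\|+2Vd_N\le4Vd_N.
$$
The Dvoretzky--Kiefer--Wolfowitz--Massart inequality \cite{Mas} states that $d_N>d$ has probability at most $2e^{-2Nd^2}$. This gives \eqref{C} with $A=\kappa^2/(8V^2)$. In particular, the probability of a wrong spin falls exponentially with $N$.

\section{Case $M-m>M_W$, $\Gamma_W\to0$}\label{secnarrow}

In this limit the complex singular points reach the real axis at
$$
x_\pm=\frac{M_W}2e^{\pm\zeta},\qquad\cosh\zeta=\frac{M^2+M_W^2-m^2}{2MM_W}.
$$
Their images $(M_W/2)e^{\pm\eta\pm\zeta}$ are the edges and kinks of \cite{G12}. This set is symmetric under $\eta\leftrightarrow\zeta$, so it may allow two solutions. At $E=250$~GeV the pairs $(M,m)=(200,50)$ and $(182.9,56.1)$~GeV give the same four points. We show that the ambiguity is removed by the shape of the spectrum, even with unknown radiation:
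\be
\bx{For unpolarized $D^\pm$ and any $\mu$, the spectrum determines $\zeta$ and $s$. The upper edge $(M_W/2)e^{\eta_0+\zeta}$, with $\cosh\eta_0=E/M$, then gives both masses.}\label{D}
\ee

Measure $x$ in units of $M_W/2$. By \eqref{P}, $g=h_0+h_1x+h_2x^2$ on $[x_-,x_+]$, with new real coefficients and $h_2\ne0$. Then
$$
G(p)=e^{p\zeta}A_+(p)-e^{-p\zeta}A_-(p),\qquad A_\pm(p)=\sum_{l=0}^2\frac{h_le^{\pm l\zeta}}{p+l}.
$$
The function $\Delta(p)=A_+(p)A_+(-p)-A_-(p)A_-(-p)$ is not identically zero, because its residue at $p=-2$ is $h_2G(2)$.

Two models with the same spectrum obey \eqref{phase}. We mark the second by a hat. Different exponentials are linearly independent over rational functions. If $\zeta\ne\hat\zeta$, the coefficients of $e^{p(\zeta+\hat\zeta)}$ and $e^{p(\zeta-\hat\zeta)}$ give
$$
A_+(p)\hat A_-(-p)=A_-(-p)\hat A_+(p),\qquad A_+(p)\hat A_+(-p)=A_-(-p)\hat A_-(p).
$$
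Their ratio gives $\hat\Delta\equiv0$, which is false. So $\zeta=\hat\zeta$.

The first relation remains valid at $\zeta=\hat\zeta$. It defines $Q(p)=A_+(p)/\hat A_+(p)=A_-(-p)/\hat A_-(-p)$. The terms without exponentials give $[Q(p)-Q(-p)]\hat\Delta(p)=0$, so $Q$ is even.

Suppose now that the hatted model is scalar and the other is not. The scalar spectrum has simple zeros at both ends, so $\hat A_\pm\sim p^{-2}$ at large $p$. By \eqref{bound} the fermion spectrum is nonzero at one end at least, and there $A\sim p^{-1}$. Then $Q$ grows linearly and cannot be even. This proves \eqref{D}.

For scalars one weight is enough. The mean value of $\vep^{-2}$ does not depend on $\mu$, since $K(-1)=1$ \cite{K1}. With $g\propto(x-x_-)(x_+-x)$ we find
\be
\langle\vep^{-2}\rangle=J(\zeta)=\frac{3(\zeta\cosh\zeta-\sinh\zeta)}{\sinh^3\zeta},\qquad
\langle\vep^{-4}\rangle=K(3)\le\frac{4E^2/M^2-1}3.\label{J}
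\ee
The derivative $J'=3[\frac32\sinh2\zeta-\zeta(2+\cosh2\zeta)]/\sinh^4\zeta$ is negative, since all nonzero Taylor coefficients of the bracket are negative. So \eqref{J} has a unique solution for $\zeta$.

For $E=250$, $M=200$, $m=50$~GeV we have $J=0.763$, $J'=-0.483$ and $\langle\vep^{-4}\rangle\le1.75$. The asymptotic standard error is then $\delta\zeta\le2.3/\sqrt N$ for any radiation. It contributes at most $1.4/\sqrt N$ to $\delta M/M$, apart from the error of the edge. The false solution quoted above has $J=0.828$.

\section{Measuring of masses and spin}

{\bf M1)} At an $e^+e^-$ collider with off shell $W$, the points $\vep^+$ and $\vep^-$ give both masses by \eqref{B}, for any spin and partial polarization. Without radiation, and for the vertices \eqref{P}, $\vep^-$ is a jump of the third derivative of $f$. It is therefore a weak feature, and may lie at low energy.

{\bf M2)} At an $e^+e^-$ collider with on shell $W$ and unpolarized $D^\pm$, one should use \eqref{D}. Neither a kink nor the luminosity spectrum is needed.

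{\bf M3)} If the energy of $D^\pm$ is unknown, as at a hadron collider, the masses are still fixed by \eqref{Xeta} and \eqref{mass}. For unpolarized $D^\pm$ they can be estimated with the weights \eqref{psi}. After that, $K=\Phi/G$ gives the energy distribution of $D^\pm$ as well.

{\bf Spin}. In general it is fixed by the power $n^{2s+1}$ in \eqref{In}. For unpolarized $D^\pm$ it is obtained from the same minimization as the masses.

\section{Background and limitations}

We have assumed that the background, discussed in \cite{G12,Bel}, has been subtracted and that the spectrum has been corrected for acceptance down to low energies. Radiative corrections to the decay, the width of $D^\pm$ and decays through a second neutral state are not included.

For polarized $D^\pm$, statement \eqref{A} gives uniqueness but no error bound. The constant $A$ in \eqref{C} has not been evaluated, and it can be small. For instance, the scalar spectrum of sect.~\ref{secnarrow} depends on the masses only through $\zeta$. So for on shell $W$ the second mass combination enters only through the $W$ width, and the beam energy should be used whenever it is known. No simulation has been performed, and we do not claim a better numerical accuracy than \cite{Bel} at a given luminosity.

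\begin{thebibliography}{99}
\bibitem{G12} I.~F.~Ginzburg, arXiv:1211.2429.
\bibitem{G14} I.~F.~Ginzburg, arXiv:1410.0869.
\bibitem{Bel} A.~Belyaev, A.~Freegard, I.~F.~Ginzburg, D.~Locke and A.~Pukhov, arXiv:2112.15090.
\bibitem{Ste} F.~W.~Stecker, {\it Cosmic Gamma Rays}, NASA SP-249 (1971).
\bibitem{AFK} K.~Agashe, R.~Franceschini and D.~Kim, arXiv:1209.0772.
\bibitem{BR} L.~Bianchini and G.~Rolandi, arXiv:1902.03028.
\bibitem{AFKW} K.~Agashe, R.~Franceschini, D.~Kim and K.~Wardlow, arXiv:1503.03836.
\bibitem{K1} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, arXiv:1107.4460.
\bibitem{K2} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, JHEP 08 (2013) 129, arXiv:1305.6150.
\bibitem{Tsu} T.~Tsukamoto, K.~Fujii, H.~Murayama, M.~Yamaguchi and Y.~Okada, Phys.\ Rev.\ D {\bf 51} (1995) 3153.
\bibitem{HLO} M.~H.~Hayes, J.~S.~Lim and A.~V.~Oppenheim, IEEE Trans.\ Acoust.\ Speech Signal Process.\ {\bf 28} (1980) 672.
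\bibitem{Mas} P.~Massart, Ann.\ Probab.\ {\bf 18} (1990) 1269.
\end{thebibliography}

\end{document}
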